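# The phase diagram of evolutionary games on the planar lattice at weak selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which strategy wins a two-strategy game on $\mathbb Z^2$ under death–birth updating with a small, fixed selection strength $w$. For every game off one explicit hyperplane, one strategy takes over. In particular, cooperators take over in an explicit open set of prisoner's dilemmas. Coexistence is confined to a window of width of order $1/\log^2(1/w)$ around the hyperplane, and for hawk–dove type games we find the exact constant. These results follow from a general theorem on planar voter model perturbations, which does not assume monotonicity. The same method proves the rule $b/c>k$ on every regular graph, for a selection strength that does not depend on the graph.

## 1. Introduction

Each vertex of a $k$-regular graph holds a player with strategy 1 or 2. Strategy $i$ earns $a_{ij}$ against strategy $j$, and the payoff $\phi_y$ of the player at $y$ is her average earning against her neighbours. In the *death–birth process* [OHLN], each player at rate one copies a neighbour $y$ chosen with probability proportional to the fitness $1+w\phi_y$. Our proofs apply equally to the fitness $e^{w\phi_y}$. With that choice, $w\to\infty$ gives, up to tie-breaking, the rule "copy the fittest neighbour" of Foxall and Lanchier [FL].

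Two questions drive [FL] and much of the field. Can space make cooperation win? When do two strategies coexist? The results of [FL] on the prisoner's dilemma and on coexistence of altruistic strategies are one-dimensional. We answer both questions in the plane, for small $w$.

As in [CDP], a strategy *takes over* if, whenever it initially occupies infinitely many sites, almost surely every site eventually holds it forever. The strategies *coexist* if some stationary distribution is concentrated on configurations with infinitely many players of each strategy.

### 1.1 Previous results

In the *donation game*, strategy 1 is cooperation and $(a_{11},a_{12},a_{21},a_{22})=(b-c,-c,b,0)$. Ohtsuki, Hauert, Lieberman and Nowak [OHLN] predicted that cooperation is favoured when $b/c>k$.

- **Dimension $d\ge3$.** Cox, Durrett and Perkins [CDP] developed a general theory of voter model perturbations and proved this rule for small fixed $w$. Durrett [D2] applied the theory to many games. It relies on nontrivial equilibria of the voter model, which do not exist in the plane.
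- **Dimension 1.** Evilsizor and Lanchier [EL] analysed the nearest-neighbour process and showed that cooperators can win.
- **Finite graphs.** Chen [C1] proved the rule on regular graphs with $N$ vertices, for $w$ small depending on $N$. He obtained diffusion limits for $w=O(1/N)$ in [C2]. Allen et al. [A] computed the derivative of the fixation probability at $w=0$ on any graph.
- **Dimension 2.** For the Neuhauser–Pacala model, Cox and Perkins [CP1] proved survival, and Cox, Merle and Perkins [CMP] proved coexistence in a thorn-shaped region. Cox and Perkins [CP2] proved complete convergence for a class of monotone cancellative perturbations.

To my knowledge, no general takeover theorem was known for planar voter model perturbations, and the rule $b/c>k$ was open on $\mathbb Z^2$.

### 1.2 New results

On $\mathbb Z^2$, $p$ denotes a symmetric, irreducible, finitely supported probability kernel with $p(0)=0$ and covariance $v$ times the identity. For the death–birth process, $p$ is uniform on the $k$ neighbours of the origin. Examples are the four nearest neighbours and the boxes of [FL]. Put
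$$\ell=\log(1/w),\qquad \Gamma=(k+1)(a_{11}-a_{22})+(k-1)(a_{12}-a_{21}),\qquad \Delta=a_{12}+a_{21}-a_{11}-a_{22}.$$

**Theorem A.** *There is a constant $c_*=c_*(p)>0$, given in Section 7, with the following property. For every $\varepsilon>0$ and every bounded set of payoff matrices there is $w_0>0$ such that, for the death–birth process on $\mathbb Z^2$ with $0<w\le w_0$:*

1. *If $|\Gamma|\ell^2\ge c_*|\Delta|+\varepsilon$, then strategy 1 takes over when $\Gamma>0$, and strategy 2 takes over when $\Gamma<0$.*
2. *If $|\Gamma|\ell^2\le c_*\Delta-\varepsilon$, then the strategies coexist.*

So for a fixed game with $\Gamma\ne0$, the sign of $\Gamma$ decides the winner for all small $w$. This is the criterion obtained for fixation probabilities in [OHLN, T]. For the donation game, $\Gamma=2(b-kc)$.

When both strategies are altruistic ($a_{11}<a_{21}$ and $a_{22}<a_{12}$), the mean-field model always predicts coexistence. In the plane, such strategies coexist for small $w$ if and only if $\Gamma=0$.

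To state the general theorem, encode strategies 1 and 2 by spins $\sigma_x=+1$ and $-1$, and set
$$\xi_x=\tfrac12(1+\sigma_x),\qquad D_{xy}=\mathbf 1\{\sigma_x\ne\sigma_y\},\qquad I_x=\sum_y p(y-x)D_{xy}.$$
The voter model flips $x$ at rate $I_x$. Fix $C_0\ge1$ and a finite symmetric set $\Lambda\supset\{0\}\cup\operatorname{supp}p$. A *voter model perturbation* flips $x$ at rate
$$R_x=I_x+w\,r_x\ge0,\qquad r_x=\tau_xr,$$
where $\tau_x$ is translation by $x$. We assume that $r$ depends only on the spins in $\Lambda$, that $|r|\le C_0$, that $r(\pm\mathbf 1)=0$, and that $r$ is invariant under the reflection $x\mapsto-x$. Let $h=-\sigma_0r$, and let $h(A)$ be its value when the set of pluses in $\Lambda$ is $A$.

Run rate-one coalescing $p$-walks from $\Lambda$, and let $\Pi_t$ be the partition of $\Lambda$ they induce at time $t$. For every partition $\mathcal P$ with $n\ge2$ blocks,
$$K(\mathcal P):=\lim_{t\to\infty}(\log t)^{\binom n2}\,\mathbb P(\Pi_t=\mathcal P)\quad\text{exists in }(0,\infty).\tag{1}$$
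This is proved in [CMP] for partitions into singletons and in [CP2] in general. Define
$$\theta=\frac1{4\pi v}\sum_{|\mathcal P|=2}K(\mathcal P)\sum_{A\in\mathcal P}h(A),\qquad 
\kappa=\frac1{8\pi v}\sum_{|\mathcal P|=3}K(\mathcal P)\sum_{A\in\mathcal P}\big(h(A)-h(\Lambda\setminus A)\big).\tag{2}$$
Constants of this kind appear as drifts of the super-Brownian limits in [CP1, CMP, CP2].

**Theorem B.** *For every $\varepsilon>0$ there is $w_0=w_0(\varepsilon,p,\Lambda,C_0)>0$ such that every voter model perturbation on $\mathbb Z^2$ with $0<w\le w_0$ satisfies the following.*

1. *If $\theta\ell^2\ge|\kappa|+\varepsilon$, then the pluses take over. More precisely, there is $s>0$ such that, from any initial state, almost surely either the pluses die out in finite time, or they fill $\{|x|\le st\}$ at all large times $t$. From $n\le\infty$ pluses, the probability of dying out is $e^{-2wn\theta'}$, where $\theta'$ may depend on the initial state and $|\theta'-\theta|\le(|\kappa|+\varepsilon/2)\ell^{-2}$. The same holds for the minuses with $-\theta$ in place of $\theta$.*
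2. *If $|\theta|\ell^2\le\kappa-\varepsilon$, then the two types coexist.*

For the donation game, no lattice structure is needed.

**Theorem C.** *Fix $k\ge2$ and $b,c>0$ with $b/c\neq k$. Call cooperators favoured if $b/c>k$, and defectors favoured otherwise. Put $\gamma=w|b/k-c|$. There are $w_0$ and $N_0$ such that the following hold for $0<w\le w_0$ on every connected simple $k$-regular graph with $N\le\infty$ vertices. All constants depend only on $b,c,k$.*

1. *From any $n<\infty$ favoured players, the favoured strategy survives forever with probability*
$$(1+O(w))\,\frac{1-e^{-\gamma n}}{1-e^{-\gamma N}}.$$
2. *If $N_0\le N<\infty$, a single favoured player fixes with probability greater than $1/N$, and a single unfavoured player with probability less than $1/N$. If $N=\infty$, every finite set of unfavoured players dies out almost surely.*
3. *If the graph is infinite and has subexponential growth, the favoured strategy takes over.*

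Theorem B also covers the rule of [FL] when it is mixed with random imitation.

**Corollary D.** *On $\mathbb Z^2$, take box neighbourhoods of any range $M\ge1$. At each update, let a player use the rule of [FL] with probability $w$, and copy a uniformly chosen neighbour otherwise. For all small $w>0$:*

1. *If $a_{11}=a_{22}<a_{12}=a_{21}$, the strategies coexist.*
2. *If $a_{11}>a_{22}$ and $a_{12}>a_{21}$, strategy 1 takes over, even when both strategies are altruistic.*

We do not treat strong selection, including the unmixed rule of [FL]. We also leave open the window $|\theta|\ell^2\le|\kappa|$ when $\kappa\le0$.

**Method.** We add a small corrector to the number of pluses, so that its drift is at least a constant times the total flip rate *in every configuration*. Takeover then follows from martingale arguments. This follows the spirit of perturbed test functions and of Varadhan's non-gradient method. The exponential supermartingale is a relative of the one used in [FL].

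## 2. A Lyapunov criterion

In this section the vertex set $V$ is a regular graph or $\mathbb Z^2$, and $P$ is the transition operator of the symmetric kernel $p$. The flip rates are $R_x=I_x+wr_x$. The generator is $\mathcal L=\mathcal L_0+w\mathcal L_1$, where $\mathcal L_0$ generates the voter model. Write $\nabla_xf$ for the change in $f$ when $x$ flips. Dynkin's formula applies to every continuous $f$ with
$$\|f\|:=\sum_x\sup_\sigma|\nabla_xf|<\infty;$$
see [L, Chapter I].

With $h_x=-\sigma_xr_x$ we have $\mathcal L\xi_x=(P-1)\xi(x)+wh_x$. For the death–birth process, let $Y,Y'$ be independent uniform neighbours of $x$. Then
$$h_x=\frac{\operatorname{Cov}(\xi_Y,\phi_Y)}{1+w\,\mathbb E\phi_Y}=\mathbb E[(\xi_Y-\xi_{Y'})\phi_Y]+O(w)I_x,\tag{3}$$
because the covariance vanishes unless $I_x\ge1/k$.

Let $\psi:V\to(0,1]$ be weights such that $\mathcal R:=\sum_x\psi_xR_x\ge\frac12\sum_x\psi_xI_x$. Let $0<\gamma\le\eta\le1/100$. Let $H$ be a function with $H(-\mathbf 1)=0$ such that
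$$\text{turning $x$ from $-$ to $+$ increases $H$ by an amount in }[(1-\eta)\psi_x,(1+\eta)\psi_x].\tag{4}$$

**Lemma 1.**

(a) *Suppose that $\psi$ is summable, $H$ is continuous, and $\mathcal LH\ge\frac\gamma2\mathcal R$. Then almost surely each site flips finitely often and the limit is $+\mathbf 1$ or $-\mathbf 1$. The limit is $-\mathbf 1$ with probability at most $\exp(-\frac\gamma2\sum_x\psi_x\xi_x(0))$.*

(b) *Suppose that $\psi\equiv1$, and consider only configurations with finitely many pluses. Let $\rho$ be the probability that the pluses never die out, and put*
$$\Phi(s)=\frac{1-e^{-sH(\sigma(0))}}{1-e^{-sH(+\mathbf 1)}},$$
*with $H(+\mathbf 1)=\infty$ if $V$ is infinite. If $\mathcal LH\ge\frac\gamma2\mathcal R$, then $\rho\ge\Phi((1-4\eta)\gamma)$. If $\mathcal LH\le\frac\gamma2\mathcal R$, then $\rho\le\Phi((1+6\eta)\gamma)$.*

*Proof.* We have $\mathcal Le^{-sH}=e^{-sH}\sum_xR_x(e^{-s\nabla_xH}-1)$. Also $e^{-y}-1+y$ lies between $\frac12y^2e^{-|y|}$ and $\frac12y^2e^{|y|}$. For the values of $s$ below, $|s\nabla_xH|\le2\eta$.

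If $\mathcal LH\ge\frac\gamma2\mathcal R$ and $s=(1-4\eta)\gamma$, then, since $\psi^2\le\psi$,
$$e^{sH}\mathcal Le^{-sH}\le\tfrac s2\big(-\gamma+s(1+\eta)^2e^{2\eta}\big)\mathcal R\le0.$$
So $e^{-sH}$ is a supermartingale. If instead $\psi\equiv1$, $\mathcal LH\le\frac\gamma2\mathcal R$ and $s=(1+6\eta)\gamma$, then it is a submartingale, because $s(1-\eta)^2e^{-2\eta}\ge\gamma$.

In (a), $H$ is bounded, so $\mathbb E\int_0^\infty\mathcal R\,dt<\infty$. Hence each site flips finitely often, and the limit has $I_x=0$ for every $x$. The limit is therefore constant. Fatou's lemma applied to the supermartingale gives the stated bound.

In (b), use optional stopping if $V$ is finite. If $V$ is infinite, the bounded process $e^{-sH}$ converges. On survival there are infinitely many jumps, each changing $H$ by at least $1/2$, so $H\to\infty$. Thus the limit of $e^{-sH}$ is the indicator of extinction, and the bounds follow. ∎

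## 3. Proof of Theorem C

Fix a vertex $o$ and let $\psi_x=e^{-\lambda\,\mathrm{dist}(o,x)}$ with $0\le\lambda\le w^2$. When $\lambda=0$, assume that one strategy occupies a finite set. When $\lambda>0$, assume subexponential growth, so that $\psi$ is summable. Put
$$W_n=\sum_{x,y}\psi_xP^n(x,y)D_{xy}.$$
Then $W_1=\sum_x\psi_xI_x$ and $\mathcal R=(1+O(w))W_1$. The triangle inequality for $D$ gives $W_2,W_3\le CW_1$. In the sums below, moving a weight to a nearby vertex therefore causes an error $O(\lambda)W_1$.

Let $Z$ be a uniform neighbour of $Y$. Since $\phi=-c\xi+bP\xi$ and $D_{xy}=\xi_x+\xi_y-2\xi_x\xi_y$,
$$\mathbb E[(\xi_Y-\xi_{Y'})\phi_Y]=\tfrac12\mathbb E\big[-cD_{YY'}+b(D_{Y'Z}-D_{YZ})\big].\tag{5}$$
By (3) and the symmetry of $P$,
$$\sum_x\psi_xh_x=\tfrac12\big(-cW_2+b(W_3-W_1)\big)+O(w)W_1.$$

For $x\ne y$,
$$\mathcal L_0D_{xy}=\sum_zP(x,z)D_{zy}+\sum_zP(y,z)D_{xz}-2D_{xy}.$$
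For $x=y$ the left side is $0$ and the right side is $2I_x$. Since $P(x,x)=0$ and $P^2(x,x)=1/k$, up to errors $O(\lambda)W_1$ we get
$$\mathcal L_0W_1=2(W_2-W_1),\qquad \mathcal L_0W_2=2(W_3-W_2)-\tfrac2kW_1.$$
These are pointwise forms of the recursions used in [C1, A]. Also
$$\mathcal L_0\sum_x\psi_x\xi_x=-\tfrac12\sum_{x,y}P(x,y)(\psi_x-\psi_y)(\xi_x-\xi_y)=O(\lambda)W_1.$$

Define
$$G=-\tfrac14\big((b-c)W_1+bW_2\big),\qquad H=\sum_x\psi_x\xi_x+wG,\qquad \bar H=\sum_x\psi_x(1-\xi_x)-wG.$$
Since $|\nabla_xG|\le C\psi_x$, condition (4) holds with $\eta=Cw$, and $|\mathcal L_1G|\le CW_1$. Combining the identities above, the terms $W_2$ and $W_3$ cancel:
$$\mathcal LH=-\mathcal L\bar H=\frac w2\Big(\frac bk-c+O(w)\Big)\mathcal R.$$
Assume $b/c>k$. The other case is identical after exchanging the strategies and exchanging $H$ with $\bar H$.

Part 1 follows from Lemma 1(b), because $1-e^{-(1+O(w))y}=(1+O(w))(1-e^{-y})$ uniformly in $y>0$.

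For part 2 with $N<\infty$, part 1 shows that one cooperator fixes with probability at least $(1-Cw)(1+\gamma N/2)/N$. Put $s=(1-4\eta)\gamma$. By Lemma 1(b), one defector fixes with probability at most
$$\frac{e^{s(1+\eta)}-1}{e^{sN}-1}\le\frac{1+Cw}{N(1+sN/2)}.$$
Both claims follow when $N_0$ is large. For $N=\infty$ and finitely many defectors, $\bar H$ is a nonnegative supermartingale whose jumps have size at least $1/2$. So it jumps finitely often, and the defectors die out.

Part 3 follows from Lemma 1(a) on letting $\lambda\downarrow0$. ∎

## 4. Correctors in the plane

From now on $V=\mathbb Z^2$, $|x|$ is the $\ell^1$ norm, and $I=I_0$. Constants $C$ and error terms are uniform in $w$, $r$ and the configuration, unless stated otherwise.

Let $P_t=e^{t(P-1)}$, with kernel $p_t$. We use the following standard estimates [LL], valid for $t\ge1$:
$$p_t\le\frac Ct,\quad \|p_t(\cdot-x)-p_t\|_1\le\frac{C|x|}{\sqrt t},\quad\|\partial_tp_t\|_1\le\frac Ct,\quad 0\le p_t(0)-p_t(x)\le\frac{C|x|^2}{t^2}.\tag{6}$$
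The potential kernel $\mathfrak a(x)=\int_0^\infty(p_t(0)-p_t(x))\,dt$ is nonnegative and satisfies $(P-1)\mathfrak a=\mathbf 1_{\{0\}}$. For $x\ne0$, $\mathfrak a(x)=(\pi v)^{-1}\log|x|+O(1)$. Hence, for all $x$ and all $t\ge1$,
$$\mathfrak a(x)\le\frac{\log t}{2\pi v}+C+\frac{C|x|^2}t.\tag{7}$$

### 4.1 The voter semigroup

Let $S_t$ be the voter semigroup. For a finite set $B$, put $\sigma_B=\prod_{x\in B}\sigma_x$ and $\operatorname{rad}B=\max_{x\in B}|x|$, with $\operatorname{rad}\emptyset=0$.

By duality [L, Chapter V], $S_t\sigma_A=\mathbb E\,\sigma_{A_t}$, where $A_t$ is the system of annihilating walks started from $A$. It consists of the positions of those coalescing clusters that contain an odd number of points of $A$. In particular $\|S_t\sigma_A\|\le2|A|$. So for $f=\sum_A\hat f(A)\sigma_A$,
$$f+\mathcal L_0g=S_Tf,\qquad\text{where } g=\int_0^TS_tf\,dt\ \text{ and }\ \|g\|\le2T\sum_A|A||\hat f(A)|.\tag{8}$$

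Write $S_Th=\sum_B\mu_T(B)\sigma_B$, so that $\mu_T(B)=\sum_{A\subset\Lambda}\hat h(A)\,\mathbb P(A_T=B)$. Let $\nu^n_T$ be the law of the set formed by $n$ independent points with distribution $p_T$.

**Lemma 2.** *Let $h$ be any function of the spins in $\Lambda$ with $|h|\le C_0$ and $h(\pm\mathbf 1)=0$, and define $\theta,\kappa$ by (2). As $T\to\infty$:*

(a) *$\sum_B|\mu_T(B)|\big(1+(\operatorname{rad}B)^2/T\big)\le C$ and $\sum_{|B|\ge4}|\mu_T(B)|\le C\log^{-6}T$.*

(b) *In total variation, the restrictions of $\mu_T$ to pairs and to triples are, respectively,*
$$-\frac{\pi v\theta}{\log T}\,\nu_T^2+o(\log^{-1}T)\qquad\text{and}\qquad\frac{\pi v\kappa}{\log^3T}\,\nu_T^3+o(\log^{-3}T).$$

(c) *$\theta_T:=-2\sum_{\{x,y\}}\mu_T(\{x,y\})\,\mathfrak a(x-y)=\theta+O(\log^{-5}T)$. For $h=D_{xy}$ we have $\theta=\mathfrak a(x-y)$. In particular, $\theta=1$ for $h=I$.*

*Proof.* Part (a) follows from (1) and the second moments of the walks.

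(b) Let $n\in\{2,3\}$, and let $A\subset\Lambda$ have $|A|\equiv n \pmod 2$. By (1), $(\log t)^{\binom n2}\mathbb P(|A_t|\ge n)$ converges, and $\mathbb P(|A_t|>n)=o((\log t)^{-\binom n2})$. Therefore
$$\mathbb P(|A_s|=n,\ |A_t|<n)=o\big((\log t)^{-\binom n2}\big)\qquad\text{if } s\le t \text{ and } \log s\sim\log t.\tag{9}$$
Take $s=T\log^{-10}T$. Up to a negligible error, the law of $A_T$ on $\{|A_T|=n\}$ is obtained by running *independent* walks from $A_s$ on $\{|A_s|=n\}$. By (6), replacing each $p_{T-s}(\cdot-x)$ by $p_T$ costs $O(\sqrt{s/T})=O(\log^{-5}T)$ on average. So this law is within $o((\log T)^{-\binom n2})$ of a multiple of $\nu_T^n$.

It remains to find the total mass. If $\Pi_T=\mathcal P$ has $n$ blocks, then $|A_T|=n$ exactly when $A$ meets every block in an odd number of points. The sum of $\hat h(A)$ over these $A$ is the coefficient of $s_1\cdots s_n$ when $h$ is viewed as a function of the $n$ block spins $s_i$. This coefficient is $-\frac14\sum_{A\in\mathcal P}h(A)$ for $n=2$, and $\frac18\sum_{A\in\mathcal P}(h(A)-h(\Lambda\setminus A))$ for $n=3$. Now use (1) and (2).

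(c) For $|A|$ even, let $\alpha(T)=\sum_{\{x,y\}}\mathbb P(A_T=\{x,y\})\,\mathfrak a(x-y)$. Then
$$\alpha(T)=\frac{\log T}{2\pi v}\,\mathbb P(|A_T|=2)+o(1).$$
The upper bound is (7) with $t=T\log T$. The lower bound follows from the approximation by $\nu_T^2$ and from $\mathfrak a\ge0$. With (b), this gives $\theta_T\to\theta$.

For two walks, $\mathfrak a$ of their difference, stopped when they meet, is a martingale. So for $T\le T'\le T^2$, only the event $\{|A_T|\ge4\}$ contributes to $\alpha(T')-\alpha(T)$. By (1), and (7) with $t=T^3$, its contribution is $O(\log^{-5}T)$. Summing along $T,T^2,T^4,\dots$ gives the stated rate. For $h=D_{xy}$, the same martingale shows that $\theta_T=\mathfrak a(x-y)$ for all $T$. ∎

Put $\chi_B=\sigma_B-1$ for $|B|$ even, and $\chi_B=\sigma_B-|B|^{-1}\sum_{x\in B}\sigma_x$ for $|B|$ odd. Since $S_Th(\pm\mathbf 1)=0$, the even and the odd coefficients each sum to zero. Hence
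$$S_Th=\sum_{|B|\ge2}\mu_T(B)\chi_B+\sum_zq_1(z)\sigma_z,\tag{10}$$
where $\sum q_1=0$ and $\sum|z||q_1(z)|\le C\sqrt T$. The function $q_1$ is even, by the reflection invariance of $h$.

Note that $\chi_{\{x,y\}}=-2D_{xy}$, and that $|\chi_B|\le2\sum_{\{x,y\}\subset B}D_{xy}$ for all $B$. For triples there is an exact identity:
$$|\chi_{\{x,y,z\}}|=\tfrac23(D_{xy}+D_{yz}+D_{xz}).$$

### 4.2 Comparison up to correctors

Let $\mathcal A$ be the class of functions $f=\sum_B\hat f(B)\sigma_B$ with $\sum_B|\hat f(B)|e^{j\operatorname{rad}B}<\infty$ for every $j$. It is closed under products, translations and $\mathcal L_0$. For $0<\lambda\le1$ put
$$\langle f\rangle=\sum_xe^{-\lambda|x|}\tau_xf.$$

If $f\in\mathcal A$ vanishes at $\pm\mathbf 1$, then $\langle|f|\rangle\le C_f\langle I\rangle$, uniformly in $\lambda$. To see this, write $f=\sum\hat f(B)(\sigma_B-\sigma_0^{|B|})$ and use $|\sigma_B-\sigma_0^{|B|}|\le2\sum_{x\in B}D_{0x}$. Then bound $D_{0x}$ by $C\sum I_y$, summed along a path of at most $C|x|$ steps of $p$ from $0$ to $x$.

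Call $f\in\mathcal A$ *null* if $|\langle f\rangle|\le C_f\lambda\langle I\rangle$ for all $\lambda$ and all configurations. The constant $C_f$ may depend on $w$, since $\lambda$ will be chosen last. We need two kinds of null functions.

- If $f(\pm\mathbf 1)=0$, then $\tau_zf-f$ is null, because $|\langle\tau_zf-f\rangle|\le(e^{\lambda|z|}-1)\langle|f|\rangle$.
- For every $f\in\mathcal A$, the function $\tau_zf+\tau_{-z}f-2f$ is null. This is the first case applied to $f-\tau_{-z}f$.

In particular, $\sum_up(u)(\tau_uf-f)$ is null, and so is the last sum in (10).

Write $f\preceq f'$ *at cost $M$* if, for some null $f_0$ and some $g\in\mathcal A$ with $\|g\|\le M$,
$$f+\mathcal L_0g+f_0\le f'\quad\text{pointwise}.$$
These relations can be chained, added and multiplied by positive numbers, and the costs combine linearly.

We also use infinite sums of such relations. At fixed times, their coefficients decay faster than any exponential in the distance. The defining sums of $\mathcal A$ and the constants $C_f$ of the summands grow at most exponentially. So all these sums converge.

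**Lemma 3.** *For all $x,y$ and all $t\ge1$, at cost $C(t+|x-y|^2)$,*
$$\Big(\mathfrak a(x-y)-\frac{C|x-y|^2}t\Big)I\ \preceq\ D_{xy}\ \preceq\ \Big(\mathfrak a(x-y)+\frac{C|x-y|^2}t\Big)I.$$

*Proof.* Let $d_s=P_s\sigma(x)-P_s\sigma(y)$. Then $\mathcal L_0d_s=\partial_sd_s$, and so
$$\mathcal L_0(d_s^2)=\partial_s(d_s^2)+4\sum_z\big(p_s(z-x)-p_s(z-y)\big)^2I_z.$$
Let $g=\frac14\int_0^td_s^2\,ds$, which has $\|g\|\le4t$. Since $d_0^2=4D_{xy}$, integration gives
$$D_{xy}+\mathcal L_0g=\tfrac14d_t^2+\sum_zq_{xy}(z)I_z,\qquad q_{xy}(z)=\int_0^t\big(p_s(z-x)-p_s(z-y)\big)^2ds.\tag{11}$$
By (6),
$$\sum_zq_{xy}(z)=\int_0^{2t}\big(p_s(0)-p_s(x-y)\big)ds=\mathfrak a(x-y)+O(|x-y|^2/t).$$
Since $I_z-I$ is null and $d_t^2\ge0$, the lower bound follows.

For the upper bound, let $m=P_t\sigma$ and $\mathcal D=\sum_up(u)(m(u)-m(0))^2$. A direct computation gives
$$\mathcal D+\mathcal L_0\big(m(0)^2\big)=\sum_up(u)\big(m(u)^2-m(0)^2\big)+4\sum_zp_t(z)^2I_z.$$
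The first sum on the right is null. So $\mathcal D\preceq(C/t)I$ at cost $C$. By Cauchy–Schwarz, $d_t^2\le C|x-y|\sum_z\tau_z\mathcal D$, summed along a path of at most $C|x-y|$ steps from $x$ to $y$. Hence $d_t^2\preceq(C|x-y|^2/t)I$ at cost $C|x-y|^2$. ∎

**Proposition 4.** *As $w\to0$, at cost $Cw^{-1}\ell^{-4}$,*
$$\Big(\theta-\frac{|\kappa|+o(1)}{\ell^2}\Big)I\ \preceq\ h\ \preceq\ \Big(\theta+\frac{|\kappa|+o(1)}{\ell^2}\Big)I.$$

*Proof.* Take $T=w^{-1}\ell^{-8}$ and $t=T\ell^4$, so that $\log T\sim\log t\sim\ell$. By (8) and (10), at cost $CT$ we may replace $h$ by $\sum_{|B|\ge2}\mu_T(B)\chi_B$.

For $|B|\ge3$, bound $\pm\chi_B$ by the sums of $D_{xy}$ displayed after (10). Then apply Lemma 3 to every $D_{xy}$. By Lemma 2(a), the total cost is at most $Ct$, and all the terms $|x-y|^2/t$ together contribute $O(\ell^{-4})$. The remaining contributions to the coefficient of $I$ are as follows.

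- Pairs contribute $\theta_T=\theta+O(\ell^{-5})$, by Lemma 2(c).
- By (7) and Lemma 2(b), triples contribute, in absolute value, at most
$$\frac{\pi v|\kappa|+o(1)}{\ell^3}\cdot\frac23\cdot3\Big(\frac{\log t}{2\pi v}+C\Big)=\frac{|\kappa|+o(1)}{\ell^2}.$$
- Larger sets contribute $O(\ell^{-5})$, by (7) and Lemma 2(a). ∎

## 5. Takeover: proof of Theorem B(1)

By Proposition 4, there is $g\in\mathcal A$ with $w\|g\|\le C\ell^{-4}$ such that, up to a null function,
$$h+\mathcal L_0g\ge\big(\theta-(|\kappa|+o(1))\ell^{-2}\big)I.$$
Normalize $g$ so that $g(-\mathbf 1)=0$. Put $\psi_x=e^{-\lambda|x|}$ and $H=\langle\xi_0+wg\rangle$.

For all small $\lambda$, we have $|\nabla_x\langle g\rangle|\le2\|g\|\psi_x$. So (4) holds with $\eta=C\ell^{-4}$. Since $\langle|r|\rangle\le C\langle I\rangle$, we also have $\mathcal R=(1+O(w))\langle I\rangle$. Now
$$\mathcal LH=\langle\mathcal L_0\xi_0\rangle+w\langle h+\mathcal L_0g\rangle+w^2\sum_xr_x\nabla_x\langle g\rangle.$$
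The function $\mathcal L_0\xi_0$ is null, and the last term is $O(w\ell^{-4})\langle I\rangle$. Hence, for all $\lambda$ small enough depending on $w$ and $r$,
$$\mathcal LH\ge\tfrac\gamma2\mathcal R,\qquad\gamma=2w\big(\theta-(|\kappa|+\varepsilon/4)\ell^{-2}\big)>0.\tag{12}$$

**Fixation.** By Lemma 1(a), the process fixates locally at $+\mathbf 1$ or $-\mathbf 1$. Let $E$ be the event that the limit is $-\mathbf 1$. Letting $\lambda\downarrow0$ gives $\mathbb P_\sigma(E)\le e^{-\gamma n/2}$ when $\sigma$ has $n\le\infty$ pluses. By Lévy's zero–one law, $\mathbb P_{\sigma(t)}(E)\to1$ almost surely on $E$. So on $E$ the pluses die out in finite time.

**Extinction probability.** On configurations with finitely many pluses, (4) and (12) pass to the limit $\lambda=0$. The other half of Proposition 4 gives a second function $H$ satisfying the reverse of (12), with $\gamma=2w(\theta+(|\kappa|+\varepsilon/4)\ell^{-2})$. Since $\eta=O(\ell^{-4})$, Lemma 1(b) gives the stated bounds on $\theta'$.

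**Linear growth.** Fix a small $\lambda>0$. Join $0$ to each $x$ by a shortest nearest-neighbour path. If this path passes through $y$, then $\psi_x=\psi_y\psi_{x-y}$. Summing over $x$ gives $\sum_x\psi_xD_{0x}\le C_\lambda\langle I\rangle$.

Let $\bar H=H(+\mathbf 1)-H$. By (4), it is within a factor 2 of $\sum_x\psi_x(1-\xi_x)$, and this sum equals $\sum_x\psi_xD_{0x}$ when $\xi_0=1$. So (12) gives $\mathcal L\bar H\le-\delta\xi_0\bar H$ for some $\delta>0$. Hence
$$\bar H(\sigma(t))\exp\Big(\delta\int_0^t\xi_0(s)\,ds\Big)$$
is a nonnegative supermartingale, and it is almost surely bounded.

Off $E$, the origin is eventually plus. Then $e^{-\lambda|x|}(1-\xi_x(t))\le C(\omega)e^{-\delta t}$ for all $x$ and $t$. So for large $t$, all sites with $|x|\le\delta t/(2\lambda)$ are plus. ∎

## 6. Coexistence: proof of Theorem B(2)

We follow the reaction–diffusion and block strategy of [CDP], with correctors in place of local equilibria. Put $\beta=\theta\ell^2$, so that $|\beta|\le\kappa-\varepsilon$, and
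$$T=w^{-1}\ell^{-8},\qquad T_*=w^{-1}\ell^3,\qquad F(m)=2\pi v(1-m^2)(\beta-\kappa m).$$

### Step 1: the reaction term

*There are $g\in\mathcal A$ with $\|g\|+\sup|g|\le CT$, and coefficients $q_1,q_2$ with $\sum q_i=0$ and $\sum|z||q_i(z)|\le C\sqrt T$, such that uniformly in $\sigma$,*
$$h+\mathcal L_0g=\frac{F(P_T\sigma(0))+o(1)}{2\ell^3}+\sum_zq_1(z)\sigma_z+\sum_zq_2(z)I_z.\tag{13}$$

To prove this, apply (8) and (10) at time $T_1=T\ell^{-8}$. Sets with $|B|\ge4$ contribute $O(\ell^{-6})$. To the pairs, apply (11) with $t=T\ell^{-4}$. By (6), $d_t^2\le C|x-y|^2/t$, so the terms $d_t^2$ contribute $O(\ell^{-4})$.

The coefficients of the $I_z$ have total mass $\theta+O(\ell^{-4})$. Their first absolute moment is at most $C\sqrt T$, because
$$\sum_z|z|q_{xy}(z)\le C\int_0^t\frac{|x|+|y|+\sqrt s}{1+s}\,ds\le C\ell\,(|x|+|y|+\sqrt t).$$
Define $q_2$ by subtracting this total mass at the origin. Apart from the two sums in (13), what remains is
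$$\theta I+\sum_{|B|=3}\mu_{T_1}(B)\chi_B+O(\ell^{-4}).$$

By (8), a further corrector of norm $CT$ replaces the first two terms by their images under $S_T$. Let $m=P_T\sigma(0)$. Lemma 2 applied to $I$ gives
$$S_TI=\pi v\,\ell^{-1}(1-m^2+o(1)).$$
For a triple $B$, comparison with independent walks and (6) give
$$S_T\chi_B=m^3-m+O(\operatorname{rad}B/\sqrt T)+O\big(\mathbb P(\text{two walks from $B$ meet by time }T)\big).$$
Summed against $|\mu_{T_1}|$, the first error is $O(\ell^{-4})$, and the second is $o(\ell^{-3})$ by (9). Lemma 2(b) now gives (13). Normalizing $g(-\mathbf 1)=0$ ensures $\sup|g|\le\|g\|$.

### Step 2: a law of large numbers

Let $m_t=P_T\sigma(t)$, and let $u_t:\mathbb Z^2\to[-1,1]$ solve
$$\partial_tu=(P-1)u+F(u)/T_*,\qquad u_0=m_0.$$
*Fix $t_0,\delta>0$. For small $w$, every initial state, every $t\le t_0T_*$ and every finite nonempty $Q\subset\mathbb Z^2$,*
$$\mathbb P\Big(\frac1{|Q|}\sum_{x\in Q}|m_t(x)-u_t(x)|>\delta\Big)\le\ell^{-10}.\tag{14}$$

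Fix $t$ and $x$, and let $\varphi_s(y)=p_{T+t-s}(y-x)$. Apply Dynkin's formula on $[0,t]$ to
$$X_s=\sum_y\varphi_s(y)\,(\sigma_y+2w\,\tau_yg)(\sigma(s)).$$
Its endpoint values are $P_tm_0(x)+O(wT)$ and $m_t(x)+O(wT)$.

In the drift, the term $\sum_y\partial_s\varphi_s(y)\sigma_y$ cancels $\sum_y\varphi_s(y)\mathcal L_0\sigma_y$. The main remaining term is $2w\sum_y\varphi_s(y)\tau_y(h+\mathcal L_0g)$, to which we apply (13). By (6), the time integrals of the error terms are bounded as follows.

- The term containing $\mathcal L_1g$ gives $O(w^2TT_*)=O(\ell^{-5})$.
- The term containing $\partial_s\varphi_s\cdot g$ gives $O(wT\log\ell)$.
- The terms containing $q_1$ and $q_2$ give $O(w\sqrt{TT_*})=O(\ell^{-5/2})$, after summation by parts.
- Replacing $P_{T+t-s}$ by $P_{t-s}$ in the reaction term gives $O((T/T_*)\log\ell)$.

Therefore
$$m_t(x)=P_tm_0(x)+\frac1{T_*}\int_0^tP_{t-s}F(m_s)(x)\,ds+Z_t(x)+o(1),\tag{15}$$
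where the $o(1)$ has a deterministic bound and $Z_t(x)$ is the final value of the Dynkin martingale.

A flip at $z$ changes $X_s$ by at most $(\varphi_s*\omega)(z)$, for a deterministic $\omega\ge0$ with $\|\omega\|_1\le2+2w\|g\|\le3$. So the jumps are at most $C/T$, and $\sum_z(\varphi_s*\omega)(z)^2\le C/(T+t-s)$.

Since $\|S_sI\|\le C$, Duhamel's formula gives $|\mathbb E_\sigma I(\sigma(s))-S_sI(\sigma)|\le Cws$. Take $s=\sqrt T$, and use Lemma 2(b) and the Markov property. As $R_z$ is bounded by a constant times a sum of nearby $I_y$, we get
$$\mathbb E_\sigma R_z(\sigma(s))\le C/\ell\qquad\text{for all } s\ge\sqrt T \text{ and all }\sigma,z.$$

Consequently, given the past at any time, the expected remaining predictable quadratic variation is at most
$$CT^{-1/2}+C\ell^{-1}\log\ell\le\ell^{-1/2}.$$
Write the $j$th power of the total predictable quadratic variation as an ordered integral and condition successively. Its expectation is then at most $j!\,\ell^{-j/2}$. Burkholder's inequality gives $\|Z_t(x)\|_{L^{44}}\le C\ell^{-1/4}$.

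Finally, subtract the integral equation for $u$ from (15) and iterate, using that $F$ is Lipschitz. This gives $|m_t(x)-u_t(x)|\le o(1)+Z'_t(x)$. Here the $o(1)$ is deterministic, and $\|Z'_t(x)\|_{L^{44}}\le C\ell^{-1/4}$ by Minkowski's inequality. Markov's inequality bounds the probability in (14) by $C\ell^{-11}$.

### Step 3: each type invades when rare

Let $L=\lceil\sqrt{T_*}\rceil$ and $Q_i=(iL,0)+\{0,\dots,L-1\}^2$ for $i\in\mathbb Z$. Call $Q_i$ *good* if the average of $\sigma$ over $Q_i$ lies in $[-1+\delta,1-\delta]$. The averages of $\sigma$ and $P_T\sigma$ over $Q_i$ differ by $O(\sqrt T/L)=o(1)$.

*There are $t_0,\delta>0$, independent of $w$, such that for small $w$, if $Q_0$ is good at time $0$, then*
$$\mathbb P(Q_{-1}\text{ and }Q_1\text{ are good at time }t_0T_*)\ge1-2\ell^{-10}.\tag{16}$$

Indeed, each function $y=1\pm u$ solves $\partial_ty=(P-1)y+F_\pm(y)/T_*$, where
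$$F_\pm(y)=2\pi v\,y(2-y)(\kappa\pm\beta-\kappa y).$$
We have $F_\pm(y)\ge-Cy$ on $[0,2]$. Since $\kappa\pm\beta\ge\varepsilon$, there is $\zeta>0$ with $F_\pm(y)\ge\zeta y$ on $[0,\zeta]$.

The initial average of $y$ over $Q_0$ is at least $\delta/2$. By the comparison principle and the local central limit theorem, $y_{T_*}\ge c_1\delta$ on $Q_0$. The function $c_1\delta e^{\zeta t/T_*}P_t\mathbf 1_{Q_0}$ is a subsolution as long as $c_1\delta e^{\zeta t/T_*}\le\zeta$. So if $t_0\ge2$ and $c_1\delta e^{\zeta t_0}\le\zeta$, then
$$y_{t_0T_*}\ge c_2\,\delta\, e^{\zeta(t_0-1)}/t_0\quad\text{on }Q_{-1}\cup Q_1.$$
Here $c_1,c_2>0$ do not depend on $t_0$, $\delta$ or $w$. Choose $t_0$ so that the right side is at least $3\delta$. Then choose $\delta<1/2$ so that $c_1\delta e^{\zeta t_0}\le\zeta$. Now (14) gives (16).

### Step 4: percolation

Write $R_x=(1-C_1w)I_x+w(C_1I_x+r_x)$, where $C_1$ is large enough that $C_1I_x+r_x\ge0$. This is possible because $r_x\ge0$ whenever $I_x=0$. We obtain a graphical construction with voter marks at rate at most one, and marks at rate $Cw$ at which $x$ consults $x+\Lambda$.

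Trace backwards in time the set of sites that influence a given site $x$. For $|\vartheta|=\sqrt w$, the sum of $e^{\vartheta\cdot(y-x)-Cwt}$ over the sites $y$ of this set is a supermartingale.

Let $n=\lceil\ell^2\rceil$, and call a time interval of length $t_0T_*$ a *step*. Say that influence *escapes* if, during one step, the set traced from some site of $Q_{i-1}\cup Q_{i+1}$ travels farther than $nL$ in some coordinate. By the maximal inequality, this has probability at most
$$8L^2\exp(C\ell^3-\sqrt w\,nL)\le8L^2\exp(C\ell^3-\ell^{7/2})\le\ell^{-10}.$$

Let $E_{i,j}$ be the event that $Q_i$ is good at the start of step $j$, and that either influence escapes or one of $Q_{i\pm1}$ is not good at the end of that step. Given the past, $E_{i,j}$ has probability at most $3\ell^{-10}$, and it depends only on marks within sup-distance $(n+2)L$ of $Q_i$. So events in the same step whose indices $i$ are at least $3n$ apart are conditionally independent.

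For $(X,J)\in\mathbb Z\times\mathbb Z_+$ with $X+J$ even, call $(X,J)$ *closed* if $E_{i,j}$ occurs for some $|i-Xn|\le n$ and $Jn\le j<(J+1)n$. Otherwise call it *open*. If $(X,J)$ is open and $Q_{Xn}$ is good at the start of step $Jn$, then both $Q_{(X\pm1)n}$ are good at the start of step $(J+1)n$.

Take any $q$ sites at mutual sup-distance at least 5. By a union bound over the choices of $(i,j)$ and successive conditioning, they are all closed with probability at most $(Cn^2\ell^{-10})^q\le(C\ell^{-6})^q$.

The contour estimate [D1, Theorem 4.1] states that, under such a bound with a small enough base, an infinite open oriented path starts at a given site with probability at least $19/20$. Our bound is invariant under time reversal. So for even $J$, with probability at least $19/20$, an open path joins level $0$ to $(0,J)$.

Start the process from a uniform choice of the two checkerboards, for which all blocks are good. Then $Q_0$ contains both types with probability at least $19/20$ at every multiple of the time $2nt_0T_*$. With a fixed positive probability, no mark falls in $Q_0$ before the next such time. So the probability that $Q_0$ contains both types is bounded below uniformly in time.

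Any Cesàro limit of the laws of $\sigma(t)$ is stationary and translation invariant, and it gives positive mass to nonconstant configurations. Remove its atoms at the traps $\pm\mathbf 1$ and renormalize. The resulting law is still stationary and translation invariant. It therefore has infinitely many sites of each type almost surely. ∎

## 7. Applications

The functionals $\theta$ and $\kappa$ are linear in $h$. By (2), $\theta$ vanishes on functions that are odd under $\sigma\mapsto-\sigma$, and $\kappa$ vanishes on even ones.

**Proof of Theorem A.** Define real numbers $b,c$ by $b-c=a_{11}-a_{22}$ and $b+c=a_{21}-a_{12}$. Up to an additive constant, the earning of $y$ against $z$ is
$$-c\,\xi_y+b\,\xi_z-\tfrac\Delta4\sigma_y\sigma_z.$$
By (3) and (5),
$$h=\tfrac12\mathbb E\big[-cD_{YY'}+b(D_{Y'Z}-D_{YZ})\big]+\tfrac\Delta8\,\mathbb E[\sigma_{Y'}\sigma_Y\sigma_Z-\sigma_Z]+O(w).$$
The first term is even and the second is odd.

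The equation $(P-1)\mathfrak a=\mathbf 1_{\{0\}}$ gives $P\mathfrak a(0)=P^2\mathfrak a(0)=1$ and $P^3\mathfrak a(0)=1+1/k$. By Lemma 2(c),
$$\theta=\frac12\Big(\frac bk-c\Big)+O(w)=\frac\Gamma{4k}+O(w).$$
By Lemma 2(b), $\kappa=\Delta K_*/(8\pi v)+O(w)$, where
$$K_*=\lim_{t\to\infty}\log^3t\cdot\mathbb P(\text{walks from }Y',Y,Z\text{ are pairwise distinct throughout }[0,t])\in(0,\infty).$$
Theorem B now gives Theorem A with
$$c_*=\frac{kK_*}{2\pi v}.\qquad∎$$

**Proof of Corollary D.** Take $\Lambda=[-2M,2M]^2\cap\mathbb Z^2$. Here $h=q-f$, where $f$ is the fraction of plus neighbours of the origin, and $q\in\{0,\frac12,1\}$ is the probability that the rule of [FL] selects plus there.

(1) By symmetry $h$ is odd, so $\theta=0$. A three-block partition $\mathcal P$ contributes to $\kappa$ a positive multiple of $\sum_{A\in\mathcal P}q(A)-1$. We show that this is nonnegative.

A player's payoff increases strictly with her number of opposite neighbours. Let $d(y)$ count the neighbours of $y$ outside its block. When the plus set is a block $A$, the player at $y$ has at most $d(y)$ opposite neighbours, with equality if $y\in A$. Consider the maximizers of $d$ among the neighbours of the origin. If they all lie in one block $A$, then $q(A)=1$. Otherwise two blocks have $q\ge\frac12$. In both cases $\sum_Aq(A)\ge1$.

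If two of the blocks are single neighbours of the origin, then $\sum_Aq(A)\ge2$. Hence $\kappa>0$, and Theorem B(2) applies.

(2) Replacing $\sigma$ by $-\sigma$ strictly raises the payoff of each former minus and strictly lowers that of each former plus. So $q(\sigma)<1$ implies $q(-\sigma)=1$, and
$$h(\sigma)+h(-\sigma)=q(\sigma)+q(-\sigma)-1\ge0.$$
In a checkerboard, all players have the same fraction of like neighbours, so $q(\sigma)=q(-\sigma)=1$. Hence $\theta>0$, and Theorem B(1) applies. ∎

**The Neuhauser–Pacala model.** In this model a site of type $i\in\{0,1\}$ flips at rate $I_x+(\alpha_i-1)I_x^2$. Identify type 1 with plus, and put $\bar\alpha=(\alpha_0+\alpha_1)/2$ and $w=\max_i|\alpha_i-1|$. Then
$$wh=\tfrac12(\alpha_0-\alpha_1)I^2+(1-\bar\alpha)\sigma_0I^2,\qquad I^2=\tfrac12\mathbb E[D_{0Y}+D_{0Y'}-D_{YY'}],$$
where $Y,Y'$ are independent with law $p$. Lemma 2 gives $w\theta=(\alpha_0-\alpha_1)/4$ and $w\kappa=(1-\bar\alpha)K'/(4\pi v)$. Here $K'$ is defined like $K_*$, with starting points $0,Y,Y'$.

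By Theorem B, near $(1,1)$ with $\bar\alpha<1$, the transition from coexistence to takeover occurs at
$$|\alpha_0-\alpha_1|=(1+o(1))\,\frac{K'}{\pi v}\cdot\frac{1-\bar\alpha}{\log^2(1-\bar\alpha)}.$$
This gives the exact asymptotic width of the coexistence thorn found in [CMP].

## References

[A] B. Allen, G. Lippner, Y.-T. Chen, B. Fotouhi, N. Momeni, S.-T. Yau, M. A. Nowak. Evolutionary dynamics on any population structure. *Nature* 544 (2017), 227–230.

[C1] Y.-T. Chen. Sharp benefit-to-cost rules for the evolution of cooperation on regular graphs. *Ann. Appl. Probab.* 23 (2013), 637–664.

[C2] Y.-T. Chen. Wright–Fisher diffusions in stochastic spatial evolutionary games with death–birth updating. *Ann. Appl. Probab.* 28 (2018).

[CDP] J. T. Cox, R. Durrett, E. A. Perkins. Voter model perturbations and reaction diffusion equations. *Astérisque* 349 (2013).

[CMP] J. T. Cox, M. Merle, E. A. Perkins. Coexistence in a two-dimensional Lotka–Volterra model. *Electron. J. Probab.* 15 (2010), 1190–1266.

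[CP1] J. T. Cox, E. A. Perkins. Renormalization of the two-dimensional Lotka–Volterra model. *Ann. Appl. Probab.* 18 (2008), 747–812.

[CP2] J. T. Cox, E. A. Perkins. A complete convergence theorem for the q-voter model and other voter model perturbations in two dimensions. arXiv preprint (2024).

[D1] R. Durrett. Ten lectures on particle systems. *Lecture Notes in Math.* 1608, Springer (1995), 97–201.

[D2] R. Durrett. Spatial evolutionary games with small selection coefficients. *Electron. J. Probab.* 19 (2014).

[EL] S. Evilsizor, N. Lanchier. Evolutionary games on the lattice: death-birth updating process. *Electron. J. Probab.* 21 (2016), no. 17.

[FL] E. Foxall, N. Lanchier. Evolutionary games on the lattice: death and birth of the fittest. arXiv:1605.04037.

[L] T. M. Liggett. *Interacting Particle Systems.* Springer (1985).

[LL] G. F. Lawler, V. Limic. *Random Walk: A Modern Introduction.* Cambridge University Press (2010).

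[OHLN] H. Ohtsuki, C. Hauert, E. Lieberman, M. A. Nowak. A simple rule for the evolution of cooperation on graphs and social networks. *Nature* 441 (2006), 502–505.

[T] C. E. Tarnita, H. Ohtsuki, T. Antal, F. Fu, M. A. Nowak. Strategy selection in structured populations. *J. Theor. Biol.* 259 (2009), 570–581.
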